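\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{A short proof of the energy asymptotics\\ of a trapped dilute Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
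\maketitle

\begin{abstract}
We consider $N$ spin-$1/2$ fermions in a confining potential, with a repulsive
interaction whose range $N^{-\beta}$ is much shorter than the distance between
particles. For $1/3<\beta<34/81$, Gamet showed that the ground state energy is
the Thomas-Fermi energy plus a correction proportional to the scattering
length. We give a short and self-contained proof, which covers $1/3<\beta<2/3$
and allows hard cores. For the upper bound, we delete close pairs at random from
a Slater determinant. This creates Jastrow correlations and leaves no norm to
estimate. For the lower bound, we combine one integration by parts with the
boundedness of the fermionic annihilation operators.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and context}

A homogeneous gas of spin-$1/2$ fermions with small density $\varrho$ and
scattering length $a$ has ground state energy per unit volume
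\begin{equation}\label{eq:hom}
  e(\varrho)=\frac35(3\pi^2)^{2/3}\varrho^{5/3}+2\pi a\varrho^2+o(\varrho^2).
\end{equation}
This expansion goes back to \cite{HY} and was proved by Lieb, Seiringer and
Solovej \cite{LSS}. Other proofs and sharper remainders were obtained with
Bogoliubov transformations in \cite{FGHP,Gia1,Gia2} and, for the upper bound,
with a cluster expansion in \cite{Lau}. The next term was established in
\cite{GHNS1,GHNS2}.

Gamet \cite{Gamet} proved the counterpart of \eqref{eq:hom} for a trapped gas in
a semi-classical scaling. The upper bound of \cite{Gamet} divides the trap into
boxes and imports the estimates of \cite{LSS} in each of them. The boxes of
\cite{LSS} are needed because the norm of a Slater determinant multiplied by a
Jastrow factor \cite{Jastrow} is hard to control; the same obstacle appears in
the recent work \cite{HSS}. The lower bound of \cite{Gamet} uses the generalized
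Dyson lemma of \cite{LSS} and an inequality on nearest neighbour distances. It
also requires precise information on the spectral projections of the one-body
operator, which comes from eigenvalue counting, a higher order Lieb-Thirring
inequality and a commutator estimate.

Our purpose is to prove the theorem of \cite{Gamet} without these tools, and
without using \eqref{eq:hom}. We take for granted only the classical properties
of the zero-energy scattering solution recalled in
Section~\ref{sec:scattering}, and the basic algebra of coherent states, Slater
determinants and annihilation operators.

\subsection{Main result}

Let $\hbar=N^{-1/3}$ and
\begin{equation}
  H_N=\sum_{j=1}^N\big(-\hbar^2\Delta_j+V(x_j)\big)+\sum_{1\le j<k\le N}w_N(x_j-x_k),
  \qquad w_N=N^{2\beta-2/3}w(N^\beta\cdot).
\end{equation}
We denote by $E(N)$ the infimum of the quadratic form of $H_N$ over the
normalized $H^1$ functions in
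$\Hcal_N=\bigwedge^N L^2(\R^3\times\{\up,\dn\})$. As $H_N$ does not act on the
spin, this is also the infimum, over $N_\up+N_\dn=N$, of the energy of functions
that are antisymmetric separately in $N_\up$ and in $N_\dn$ space variables,
which is the definition used in \cite{Gamet}. We assume that
\begin{equation}\tag{$H$}\label{H}
  \begin{cases}
    V\in W^{2,\infty}_{\mathrm{loc}}(\R^3),\quad V\ge0,\quad
      V(x)\to+\infty \text{ as } |x|\to+\infty,\\
    w:\R^3\to[0,+\infty] \text{ is measurable, radial, and vanishes for } |x|>R_w.
  \end{cases}
\end{equation}
With the convention $0\cdot\infty=0$, the scattering length $a_w$ is given by
\begin{equation}\label{eq:defa}
  4\pi a_w=\inf\Big\{\mathcal S_w[f],\ f\underset{\infty}{\to}1\Big\},
  \qquad \mathcal S_w[f]=\int\Big(|\nabla f|^2+\frac12w|f|^2\Big).
\end{equation}
The small parameter of the problem is
\begin{equation}
  \eps=N^{1/3-\beta}=N^{-\beta}/\hbar .
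\end{equation}
For $c_\TF=\frac35(6\pi^2)^{2/3}$, we set
\begin{equation}
  \mathcal E[\rho_\up,\rho_\dn]=\sum_{\sigma\in\{\up,\dn\}}
  \int\big(c_\TF\rho_\sigma^{5/3}+V\rho_\sigma\big),
\end{equation}
and we introduce the Thomas-Fermi energies
\begin{equation}
  E^\TF=\inf_{\rho\ge0,\ \int\rho=1}\mathcal E[\rho/2,\rho/2],\qquad
  E_N^\TF=\inf_{\rho_\sigma\ge0,\ \int(\rho_\up+\rho_\dn)=1}
  \Big\{\mathcal E[\rho_\up,\rho_\dn]+8\pi a_w\eps\int\rho_\up\rho_\dn\Big\}.
\end{equation}
The first problem has a unique minimizer $\rho^\TF$ (see
Proposition~\ref{prop:TF}).

\begin{theorem}[Expansion of the ground state energy]\label{thm}
Assume \eqref{H} and $1/3<\beta<2/3$. Then, as $N\to+\infty$,
\begin{equation}\label{eq:main}
  E(N)=NE_N^\TF+o(N^{4/3-\beta})
  =NE^\TF+2\pi a_wN^{4/3-\beta}\int\big(\rho^\TF\big)^2+o(N^{4/3-\beta}).
\end{equation}
\end{theorem}

\begin{remark}[Comments on Theorem \ref{thm}]~
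\begin{itemize}
\item Theorem \ref{thm} contains the main theorem of \cite{Gamet}. That result
assumes $\beta<34/81$, $V\in W^{3,\infty}_{\mathrm{loc}}$, global bounds on the
derivatives of $V$, and the differentiability of the phase space volume. (Its
statement prints $N^{1/3-\beta}$ in front of the integral. The power proved
there is $N^{4/3-\beta}$.)
\item The condition on $\beta$ says exactly that $\hbar\ll\eps\ll1$, and we use
it only in this form. \hfill$\diamond$
\end{itemize}
\end{remark}

\subsection{Plan of the paper}

Each particle sees a density $N\rho^\TF/2$ of particles of opposite spin, and
each such pair interacts like
$8\pi a_w\hbar^2N^{-\beta}\delta(x-y)$. This accounts for the second term in
\eqref{eq:main}. The work consists in producing $a_w$ from the two-body
correlations.

Section \ref{sec:prelim} treats the Thomas-Fermi problem and the scattering
length, and introduces an approximate Fermi sea which serves in both bounds. It
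is built from coherent states, as in \cite{Lieb,FLS}; the computations are in the
Appendix.

In Section \ref{sec:upper} we prove the upper bound. Given an approximate
scattering solution $f_N$, we keep each pair with amplitude $f_N(x_i-x_j)$ and
otherwise remove both of its particles. The total probability is preserved, the
survivors carry a Jastrow factor, and only $O(N\eps^3)$ particles are lost on
average. This is a quantum version of Mat\'ern's thinning of point processes
\cite{Matern}, close in spirit to localization in Fock space \cite{Lewin}. We do
not know of an earlier use of it for dilute gases. Starting with too many
particles, and the estimates on pair densities, follow \cite{LSS}.

In Section \ref{sec:lower} we prove the lower bound. As in \cite{LSS,Gamet}, low
momenta give the leading term and show that the state is close to the Fermi sea
(an idea from \cite{GS}), while high momenta are combined with the interaction.
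The Cauchy-Schwarz argument behind Dyson's lemma \cite{Dyson,LSS} is then carried
out on annihilation operators. Their boundedness, which is also central in
\cite{FGHP}, makes it unnecessary to keep the scatterers apart. This step can be
seen as a leading order version of the completion of squares in \cite{GHNS2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Thomas-Fermi problem}

By continuity and monotonicity, there is a unique $\mu>0$ such that the bounded,
compactly supported function
\begin{equation}
  r=\frac1{6\pi^2}(\mu-V)_+^{3/2}
\end{equation}
has integral $1/2$.

\begin{proposition}[The two Thomas-Fermi energies]\label{prop:TF}
The unique minimizer for $E^\TF$ is $\rho^\TF=2r$, and
\begin{equation}
  E_N^\TF=E^\TF+8\pi a_w\eps\|r\|_2^2+O(\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
We have $V-\mu\ge-\frac53c_\TF r^{2/3}$, with equality where $r>0$. Hence, if
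$\rho_\sigma\ge0$ and $\int(\rho_\up+\rho_\dn)=1$,
\begin{equation}\label{eq:convex}
  \mathcal E[\rho_\up,\rho_\dn]-\mathcal E[r,r]\ge c_\TF\sum_\sigma\int
  \Big(\rho_\sigma^{5/3}-r^{5/3}-\frac53r^{2/3}(\rho_\sigma-r)\Big).
\end{equation}
The integrand is positive unless $\rho_\sigma=r$, which proves the first claim.
Let $d_\sigma=(r-\rho_\sigma)_+$. By Taylor's formula, the integrand is at least
$\frac59r^{-1/3}d_\sigma^2$ where $r>0$. Moreover,
$\rho_\up\rho_\dn\ge(r-d_\up)(r-d_\dn)\ge r^2-r(d_\up+d_\dn)$. Since
\[
  \frac59c_\TF r^{-1/3}d_\sigma^2-8\pi a_w\eps\,r d_\sigma\ge-C\eps^2r^{7/3},
\]
we obtain the lower bound on $E_N^\TF$. The pair $(r,r)$ gives the upper bound.
\end{proof}

As $8\pi\|r\|_2^2=2\pi\int(\rho^\TF)^2$ and $N\eps=N^{4/3-\beta}$,
Theorem~\ref{thm} is reduced to
\begin{equation}\label{eq:goal}
  \lim_{N\to+\infty}\frac{E(N)-NE^\TF}{N\eps}=8\pi a_w\|r\|_2^2 .
\end{equation}

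\subsection{The scattering solution}\label{sec:scattering}

The following is classical, see \cite[Appendix A]{LY} and
\cite[Section IV]{LSS}. If $w$ is bounded, the infimum \eqref{eq:defa} is
attained by a radial function $f_w$ such that
\begin{equation}\label{eq:scat}
  0\le f_w\le1,\qquad \Delta f_w=\frac12wf_w,\qquad
  \int\frac12wf_w=4\pi a_w,\qquad
  f_w(x)=1-\frac{a_w}{|x|}\ \text{ for }|x|\ge R_w.
\end{equation}
For general $w$, two approximations will be enough.

\begin{lemma}[Truncations]\label{lem:trunc}
We have $a_{\min(w,n)}\to a_w$ as $n\to+\infty$. For every $\eta>0$, there is a
radial $f\in H^1_{\mathrm{loc}}$ with $0\le f\le1$, equal to $1$ outside a ball,
such that $\mathcal S_w[f]\le4\pi a_w+\eta$.
\end{lemma}

\begin{proof}
The numbers $a_{\min(w,n)}\le R_w$ increase to some $a_\infty\le a_w$. Along a
subsequence, $f_{\min(w,n)}$ converges almost everywhere, and its gradient
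converges weakly in $L^2$. The limit $f_\infty$ is radial, takes values in
$[0,1]$, and equals $1-a_\infty/|x|$ for $|x|\ge R_w$. Lower semicontinuity and
Fatou's lemma give $\mathcal S_w[f_\infty]\le4\pi a_\infty$, so $a_\infty=a_w$.
Finally, $f=\min(1,(1+\delta)f_\infty)$ satisfies
$\mathcal S_w[f]\le(1+\delta)^24\pi a_w$, and we take $\delta>0$ small.
\end{proof}

\subsection{Notation and the approximate Fermi sea}

For a function $\psi$ on $\R^3$ with values in a Hilbert space, we write
$\|\psi\|_2^2=\int\|\psi(x)\|^2\dd x$. Constants $C$ are independent of $N$. We
set
\begin{equation}
  h=-\hbar^2\Delta+V,\qquad h^\LF=\min(-\hbar^2\Delta,\mu)+V .
\end{equation}
We fix a real and even $\phi\in C_c^\infty(\R^3)$ with $\|\phi\|_2=1$, and we let
$\phi_\hbar=\hbar^{-3/4}\phi(\cdot/\sqrt\hbar)$. The next lemma is proved in the
Appendix.

\begin{lemma}[Approximate Fermi sea]\label{lem:sea}
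For $1\le\theta\le2$, there are operators $0\le\Gamma_\theta\le1$ on $L^2(\R^3)$,
with real kernels in $C_c^\infty(\R^6)$, such that the following holds.
\begin{enumerate}
\item The density $\rho_\theta(x)=\Gamma_\theta(x,x)$ equals
$\theta N\,r*\phi_\hbar^2$, and, uniformly in $\theta$,
\begin{equation}\label{eq:seaup}
  2\tr(h\Gamma_\theta)\le\theta^{5/3}NE^\TF+CN\hbar .
\end{equation}
\item If $0\le\gamma_\up,\gamma_\dn\le1$ and $\tr(\gamma_\up+\gamma_\dn)=N$, then
\begin{equation}\label{eq:sealow}
  \sum_\sigma\tr(h^\LF\gamma_\sigma)\ge NE^\TF-CN\hbar .
\end{equation}
If in addition the left side is $NE^\TF+o(N)$ as $N\to+\infty$, then
\begin{equation}\label{eq:holes}
  \sum_\sigma\tr\big(\Gamma_1(1-\gamma_\sigma)\big)
  =\sum_\sigma\tr\big((1-\Gamma_1)\gamma_\sigma\big)=o(N).
\end{equation}
\end{enumerate}
\end{lemma}

We write $\Gamma_\theta=\sum_k\lambda_k|e_k\rangle\langle e_k|$ with
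$0<\lambda_k\le1$ and real orthonormal $e_k\in C_c^\infty$. Leaving $\theta$
implicit, we set
$g_x=\Gamma_\theta^{1/2}(\cdot,x)=\sum_k\sqrt{\lambda_k}\,e_k(x)e_k\in L^2(\R^3)$.
Then
\begin{equation}\label{eq:g}
  \langle g_x,g_y\rangle=\Gamma_\theta(x,y),\qquad
  \|g_x\|^2=\rho_\theta(x)\le CN,\qquad
  \int\|\nabla_xg_x\|^2\dd x=\tr(-\Delta\Gamma_\theta)\le CN\hbar^{-2},
\end{equation}
and $\|\rho_\theta\|_2\le\theta N\|r\|_2$ by Young's inequality.

\section{Upper bound}\label{sec:upper}

Here we establish the first half of \eqref{eq:goal}.

\begin{proposition}[Energy upper bound]\label{prop:upper}
Under the assumptions of Theorem~\ref{thm},
\begin{equation}
  E(N)\le NE^\TF+8\pi a_wN\eps\|r\|_2^2+o(N\eps).
\end{equation}
\end{proposition}

We fix $\eta>0$, take $f$ from Lemma~\ref{lem:trunc}, and choose $b\ge R_w$ such
that $f(x)=1$ for $|x|\ge b$. In this section, $C$ and $o(\cdot)$ may depend on
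$\eta$ and $f$. We write
\[
  f_N=f(N^\beta\cdot),\qquad f_{ij}=f_N(x_i-x_j),\qquad F_i=\prod_{j\ne i}f_{ij}.
\]
Integrals over configurations include the sums over spins.

\subsection{Deleting close pairs}

Let $\Phi\in\Hcal_n$ be normalized, smooth and compactly supported, where $n$ is
arbitrary. For a graph $G$ on $\{1,\dots,n\}$, seen as a set of edges, we define
\begin{equation}
  A_G=\prod_{\{i,j\}\in G}\big(1-f_{ij}^2\big)^{1/2}\prod_{\{i,j\}\notin G}f_{ij}.
\end{equation}
Expanding $\prod_{i<j}\big((1-f_{ij}^2)+f_{ij}^2\big)$ shows that
$\sum_GA_G^2=1$. Thus $\PP_\Phi(G)=\|A_G\Phi\|^2$ defines a random graph. Let
$S=S(G)$ be its set of isolated vertices. These are the particles that we keep.

\begin{lemma}[Variational principle with deletion]\label{lem:delete}
We have
\begin{equation}\label{eq:delete}
  E(N)\,\PP_\Phi\big(|S|\ge N\big)\le
  \sum_i\int\Big(\hbar^2|\nabla_i(F_i\Phi)|^2+V(x_i)|\Phi|^2\Big)
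  +\sum_{i<j}\int w_N(x_i-x_j)f_{ij}^2|\Phi|^2
\end{equation}
and
\begin{equation}\label{eq:lost}
  \EE_\Phi\big(n-|S|\big)\le\sum_{i\ne j}\int\big(1-f_{ij}^2\big)|\Phi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $|S(G)|\ge N$, and select $N$ isolated vertices. The function $A_G$
is symmetric in the corresponding variables, and depends on them only through
factors $f_{ij}$. For almost every value of the other variables, $A_G\Phi$ is
therefore an antisymmetric $H^1$ function of these $N$ variables. We apply the
definition of $E(N)$ to it and integrate over the other variables. Adding the
nonnegative terms that involve the remaining isolated vertices, we get
\begin{equation}\label{eq:oneG}
  E(N)\|A_G\Phi\|^2\le\sum_{i\in S(G)}\int\Big(\hbar^2|\nabla_i(A_G\Phi)|^2
  +V(x_i)A_G^2|\Phi|^2\Big)
  +\sum_{\substack{i,j\in S(G)\\ i<j}}\int w_N(x_i-x_j)A_G^2|\Phi|^2 .
\end{equation}
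If $i\in S(G)$, then $A_G=F_iA_{G'}$, where $G'$ is the graph induced on the
other $n-1$ vertices. The factor $A_{G'}$ does not depend on $x_i$, and
$\sum_{G'}A_{G'}^2=1$. Consequently,
\begin{equation}\label{eq:sums}
  \sum_{G:\,i\in S(G)}|\nabla_i(A_G\Phi)|^2=|\nabla_i(F_i\Phi)|^2,\qquad
  \sum_{G:\,i\in S(G)}A_G^2=F_i^2\le1,\qquad
  \sum_{G:\,i,j\in S(G)}A_G^2\le F_i^2\le f_{ij}^2 .
\end{equation}
We sum \eqref{eq:oneG} over the graphs with $|S(G)|\ge N$ and extend the sum on
the right to all graphs. This gives \eqref{eq:delete}. The second identity in
\eqref{eq:sums} also gives $\EE_\Phi(n-|S|)=\sum_i\int(1-F_i^2)|\Phi|^2$, and
$1-F_i^2\le\sum_{j\ne i}(1-f_{ij}^2)$.
\end{proof}

\begin{remark}
It is essential to delete both ends of an edge. The factors
$(1-f_{ij}^2)^{1/2}$ then depend on deleted particles only, and they are never
differentiated. \hfill$\diamond$
\end{remark}

\subsection{A random Slater determinant}

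We occupy each orbital $e_k\otimes\sigma$ of $\Gamma_\theta$ independently with
probability $\lambda_k$, and we let $\Phi$ be the Slater determinant of the
occupied orbitals. This is the usual representation of a quasi-free state, or of
a determinantal process \cite{HKPV}. The particle number $n$ has mean $\theta N$
and variance at most $\theta N$. From now on, $\EE$ and $\PP$ refer to the choice
of $\Phi$ followed by that of $G$.

\begin{lemma}[Two- and three-body terms]\label{lem:wick}
Let $U\ge0$ be integrable and supported in $\{|x|\le bN^{-\beta}\}$, and let
$U_{ij}=U(x_i-x_j)$. With sums over distinct indices,
\begin{align}
  \EE\sum_{i,j}\int U_{ij}|\Phi|^2
    &\le2N^2\|U\|_1\big(\theta^2\|r\|_2^2+C\eps^2\big),\label{eq:W1}\\
  \EE\sum_{i,j}\int U_{ij}\,\hbar^2|\nabla_i\Phi|^2
    &\le CN^2\|U\|_1,\label{eq:W2}\\
  \EE\sum_{i,j,k}\int U_{ij}U_{ik}|\Phi|^2
    &\le CN^3\|U\|_1^2.\label{eq:W3}
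\end{align}
\end{lemma}

\begin{proof}
By the Cauchy-Binet formula and independence, the averaged $m$-particle density
matrix of $\Phi$ has kernel
$\det\big[\delta_{\sigma_i\sigma'_j}\Gamma_\theta(x_i,x_j')\big]_{i,j\le m}$
(Wick's rule). On the diagonal, this is the Gram determinant of the vectors
$g_{x_i}\otimes\sigma_i$. Applying $\partial_{x_{1,\alpha}}\partial_{x'_{1,\alpha}}$
first replaces $g_{x_1}$ by $\partial_\alpha g_{x_1}$. A Gram determinant is at
most the product of the squared norms of its vectors, so \eqref{eq:W2} and
\eqref{eq:W3} follow from \eqref{eq:g}.

In \eqref{eq:W1}, the pairs of opposite spin contribute
$2\iint U(x-y)\rho_\theta(x)\rho_\theta(y)\le2\|U\|_1\|\rho_\theta\|_2^2$. For
equal spins, the Gram determinant of $(g_x,g_y)$ equals that of $(g_x,g_y-g_x)$.
By \eqref{eq:g}, these pairs contribute at most
\[
  CN\iint U(x-y)\|g_y-g_x\|^2\dd x\dd y
  \le CN\|U\|_1\,b^2N^{-2\beta}\int\|\nabla_xg_x\|^2\dd x
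  \le CN^2\eps^2\|U\|_1 .\qedhere
\]
\end{proof}

\subsection{Conclusion}

We choose $\theta=1+2\eta\eps$ and average \eqref{eq:delete} over $\Phi$.

\medskip\noindent$\bullet$ \emph{The number of survivors.} As
$\|1-f_N^2\|_1\le C\eps^3/N$, the bounds \eqref{eq:lost} and \eqref{eq:W1} give
$\EE(n-|S|)\le CN\eps^3$. If $|S|<N$, then $n<\theta N-\eta\eps N$ or
$n-|S|>\eta\eps N$. By the Chebyshev and Markov inequalities, and since
$\hbar\ll\eps\ll1$,
\begin{equation}\label{eq:prob}
  \PP\big(|S|<N\big)\le\frac{\theta N}{(\eta\eps N)^2}+\frac{CN\eps^3}{\eta\eps N}
  \le C\Big(\frac{\hbar^3}{\eps^2}+\eps^2\Big)=o(\eps).
\end{equation}

\noindent$\bullet$ \emph{The energy.} Let
$T_i=\sum_{j\ne i}|\nabla f_N(x_i-x_j)|$. Since $0\le f\le1$, we have
$|\nabla_i(F_i\Phi)|\le|\nabla_i\Phi|+T_i|\Phi|$, and thus
\begin{equation}\label{eq:square}
  \hbar^2|\nabla_i(F_i\Phi)|^2\le\hbar^2|\nabla_i\Phi|^2+\hbar^2T_i^2|\Phi|^2
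  +\hbar T_i\big(|\Phi|^2+\hbar^2|\nabla_i\Phi|^2\big).
\end{equation}
The first term and the trapping potential contribute $2\tr(h\Gamma_\theta)$. The
diagonal part of $T_i^2$ and the interaction together give the left side of
\eqref{eq:W1} with
\[
  U=\hbar^2|\nabla f_N|^2+\frac12w_Nf_N^2,\qquad
  \|U\|_1=\frac\eps N\,\mathcal S_w[f]\le\frac\eps N(4\pi a_w+\eta).
\]
For the remaining terms, we use Lemma~\ref{lem:wick} with $U=|\nabla f_N|$, for
which $\|U\|_1\le C\eps^2\hbar^2$. The off-diagonal part of $T_i^2$ contributes
at most $C\hbar^2N^3(\eps^2\hbar^2)^2=CN\eps^4$. The last term of
\eqref{eq:square} contributes at most $C\hbar N^2\eps^2\hbar^2=CN\eps^2$.

\medskip
Together with \eqref{eq:seaup} and \eqref{eq:prob}, these estimates give
\begin{equation}
  \big(1-o(\eps)\big)E(N)\le(1+2\eta\eps)^{5/3}NE^\TF
  +2(4\pi a_w+\eta)N\eps\|r\|_2^2+CN(\hbar+\eps^2).
\end{equation}
Therefore
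\[
  \limsup_{N\to+\infty}\frac{E(N)-NE^\TF}{N\eps}
  \le8\pi a_w\|r\|_2^2+\eta\Big(\frac{10}3E^\TF+2\|r\|_2^2\Big),
\]
and Proposition~\ref{prop:upper} follows by letting $\eta\to0$.

\section{Lower bound}\label{sec:lower}

We turn to the second half of \eqref{eq:goal}.

\begin{proposition}[Energy lower bound]\label{prop:lower}
Under the assumptions of Theorem~\ref{thm},
\begin{equation}
  E(N)\ge NE^\TF+8\pi a_wN\eps\|r\|_2^2+o(N\eps).
\end{equation}
\end{proposition}

Replacing $w$ by $\min(w,n)$ lowers $E(N)$, so by Lemma~\ref{lem:trunc} we may
assume that $w$ is bounded. We may also assume that $a_w>0$, since otherwise
\eqref{eq:sealow} suffices. For each $N$, we take a normalized $\Psi\in\Hcal_N$
with $\langle\Psi,H_N\Psi\rangle\le E(N)+1$. By Proposition~\ref{prop:upper},
\begin{equation}\label{eq:apriori}
  \langle\Psi,H_N\Psi\rangle\le NE^\TF+CN\eps .
\end{equation}

Let $c_\sigma(u)=\int u(y)c_\sigma(y)\dd y$ annihilate a particle of spin
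$\sigma$ in the real orbital $u\in L^2(\R^3)$. These operators anticommute and
satisfy
\begin{equation}\label{eq:pauli}
  \|c_\sigma(u)\|=\|u\|_2 .
\end{equation}
The function $\psi_\sigma(x)=c_\sigma(x)\Psi=\sqrt N\,\Psi((x,\sigma),\cdot)$
belongs to $H^1(\R^3;\Hcal_{N-1})$. The one-particle density matrices
$\gamma_\sigma(x,y)=\langle\psi_\sigma(y),\psi_\sigma(x)\rangle$ satisfy
$0\le\gamma_\sigma\le1$ and $\tr(\gamma_\up+\gamma_\dn)=N$. We let operators $T$
on $L^2(\R^3)$ act on the variable $x$, so that
$\|T\psi_\sigma\|_2^2=\tr(T\gamma_\sigma T^*)$.

\subsection{Low frequencies and the trap}

We fix $K\ge\sqrt{2\mu}$. In this section, $C$ is independent of $K$, while the
terms $o(\cdot)$ may depend on it. Let
\[
  \Pi=\mathds 1(-\hbar^2\Delta\le K^2),\qquad
  \psi_\sigma^<=\Pi\psi_\sigma,\qquad \psi_\sigma^>=(1-\Pi)\psi_\sigma .
\]
With $v=\hbar^{-2}w_N=N^{2\beta}w(N^\beta\cdot)$, we define
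\begin{equation}
  X_\up=\|\nabla\psi_\up^>\|_2^2
  +\frac12\iint v(x-y)\|c_\dn(y)\psi_\up(x)\|^2\dd x\dd y,
\end{equation}
and $X_\dn$ by exchanging the spins. We drop the interaction between equal spins
and use
\[
  |p|^2\ge\min(|p|^2,\mu)+(1-\mu/K^2)\,|p|^2\mathds 1_{|p|>K}
\]
to obtain
\begin{equation}\label{eq:split}
  \langle\Psi,H_N\Psi\rangle\ge\sum_\sigma\tr(h^\LF\gamma_\sigma)
  +\Big(1-\frac\mu{K^2}\Big)\hbar^2(X_\up+X_\dn).
\end{equation}
By \eqref{eq:apriori} and Lemma~\ref{lem:sea}, it follows that \eqref{eq:holes}
holds and that $\hbar^2X_\sigma\le CN\eps$. In particular,
\begin{equation}\label{eq:high}
  \|\psi_\sigma^>\|_2^2\le\hbar^2K^{-2}X_\sigma\le CN\eps .
\end{equation}

\subsection{High frequencies and the interaction}

Let $a=N^{-\beta}a_w$ and, in this section, $f=f_w(N^\beta\cdot)$. By
\eqref{eq:scat} and scaling,
\begin{equation}\label{eq:scaled}
  \int\Big(|\nabla f|^2+\frac12vf^2\Big)=4\pi a,\qquad
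  \Delta f=\frac12vf=4\pi a\,\nu,
\end{equation}
where $\nu$ is a bounded probability density supported in
$\{|x|\le R_wN^{-\beta}\}$. We write $\nu_x=\nu(x-\cdot)$.

\begin{lemma}[A Dyson-type inequality for annihilation operators]\label{lem:dyson}
For every $B\in H^1(\R^3;\Hcal_{N-2})$,
\begin{equation}\label{eq:dyson}
  \sqrt{4\pi a}\,\Big|\int\big\langle B(x),c_\dn(\nu_x)\psi_\up^<(x)\big\rangle\dd x\Big|
  \le X_\up^{1/2}\Big(\|B\|_2+\frac\hbar K\|\nabla B\|_2\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha=1,2,3$, let $u_x^\alpha=(\partial_\alpha f)(x-\cdot)$. As $\nabla f$
and $\Delta f$ are in $L^2$, we have $\partial_\alpha f\in H^1$. Hence
$x\mapsto u_x^\alpha$ is a $C^1$ map into $L^2$, and
$\sum_\alpha\partial_{x_\alpha}u_x^\alpha=4\pi a\,\nu_x$. We set
\[
  Y(x)=4\pi a\,c_\dn(\nu_x)\psi_\up(x)
       +\sum_\alpha c_\dn(u_x^\alpha)\,\partial_\alpha\psi_\up^>(x),\qquad
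  Z_\alpha(x)=c_\dn(u_x^\alpha)\psi_\up^>(x).
\]
The product rule gives
\begin{equation}\label{eq:identity}
  4\pi a\,c_\dn(\nu_x)\psi_\up^<(x)=Y(x)-\sum_\alpha\partial_\alpha Z_\alpha(x).
\end{equation}
By \eqref{eq:pauli}, the Cauchy-Schwarz inequality and \eqref{eq:scaled},
\begin{align*}
  \|Y(x)\|&\le\frac12\int(vf)(x-y)\,\|c_\dn(y)\psi_\up(x)\|\dd y
    +\sum_\alpha\|\partial_\alpha f\|_2\,\|\partial_\alpha\psi_\up^>(x)\|\\
  &\le\sqrt{4\pi a}\,\Big(\frac12\int v(x-y)\|c_\dn(y)\psi_\up(x)\|^2\dd y
    +\|\nabla\psi_\up^>(x)\|^2\Big)^{1/2}.
\end{align*}
Thus $\|Y\|_2^2\le4\pi aX_\up$. Likewise, by \eqref{eq:pauli} and \eqref{eq:high},
\[
  \sum_\alpha\|Z_\alpha\|_2^2\le\|\nabla f\|_2^2\,\|\psi_\up^>\|_2^2
  \le4\pi a\,\hbar^2K^{-2}X_\up .
\]
We conclude by pairing \eqref{eq:identity} with $B$ and integrating the last term
by parts.
\end{proof}

\subsection{Comparison with the Fermi sea}

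We now take $\theta=1$ in \eqref{eq:g} and choose
\begin{equation}
  B(x)=c_\dn(g_x)c_\up(g_x)\Psi .
\end{equation}

\begin{lemma}[Pair amplitude of a low energy state]\label{lem:pair}
We have
\begin{equation}
  \|B\|_2=N\|r\|_2+o(N),\qquad \hbar\|\nabla B\|_2\le CN,\qquad
  \int\big\|c_\dn(\nu_x)\psi_\up^<(x)-B(x)\big\|^2\dd x=o(N^2).
\end{equation}
\end{lemma}

\begin{proof}
$\bullet$ By \eqref{eq:pauli}, $\|B(x)\|\le\rho_1(x)$ and
$\|\nabla B(x)\|\le2\|g_x\|\,\|\nabla_xg_x\|$. With \eqref{eq:g}, this proves the
bound on $\nabla B$.

\medskip\noindent$\bullet$ Where $\rho_1(x)>0$, the operators
$n_\sigma=\rho_1(x)^{-1}c_\sigma^*(g_x)c_\sigma(g_x)$ are commuting orthogonal
projections, so $n_\up n_\dn\ge1-\sum_\sigma(1-n_\sigma)$. Hence
\[
  \rho_1(x)^2\ge\|B(x)\|^2=\rho_1(x)^2\langle\Psi,n_\up n_\dn\Psi\rangle
  \ge\rho_1(x)^2-CN\sum_\sigma\langle g_x,(1-\gamma_\sigma)g_x\rangle .
\]
The last sum has integral $\sum_\sigma\tr(\Gamma_1(1-\gamma_\sigma))$, which is
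$o(N)$ by \eqref{eq:holes}. Since $\rho_1/N=r*\phi_\hbar^2\to r$ in $L^2$, the
first claim follows.

\medskip\noindent$\bullet$ The functions $\Pi\psi_\sigma$, $\nu*\psi_\sigma$ and
$\Gamma_1^{1/2}\psi_\sigma$ are all within $o(\sqrt N)$ of $\psi_\sigma$ in $L^2$.
For the first one, this is \eqref{eq:high}. For the other two,
\eqref{eq:apriori} and \eqref{eq:holes} give
\begin{gather*}
  \|\psi_\sigma-\nu*\psi_\sigma\|_2\le R_wN^{-\beta}\|\nabla\psi_\sigma\|_2
  \le C\eps\sqrt N,\\
  \|\psi_\sigma-\Gamma_1^{1/2}\psi_\sigma\|_2^2
  =\tr\big((1-\Gamma_1^{1/2})^2\gamma_\sigma\big)
  \le\tr\big((1-\Gamma_1)\gamma_\sigma\big)=o(N).
\end{gather*}
Let $\Pi_x=\Pi(\cdot,x)$ be the kernel of $\Pi$, which is real and satisfies
$\|\Pi_x\|^2=K^3N/(6\pi^2)$. The values at $x$ of the three functions are
$c_\sigma(\Pi_x)\Psi$, $c_\sigma(\nu_x)\Psi$ and $c_\sigma(g_x)\Psi$. By
anticommutation,
\[
  c_\dn(\nu_x)\psi_\up^<(x)-B(x)
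  =-c_\up(\Pi_x)\big(\nu*\psi_\dn-\Gamma_1^{1/2}\psi_\dn\big)(x)
   +c_\dn(g_x)\big(\Pi\psi_\up-\Gamma_1^{1/2}\psi_\up\big)(x).
\]
For fixed $K$, both annihilation operators on the right have norm $O(\sqrt N)$,
uniformly in $x$. This proves the last claim.
\end{proof}

\subsection{Conclusion}

By Lemma~\ref{lem:pair}, the integral in \eqref{eq:dyson} equals
$N^2\|r\|_2^2+o(N^2)$, and the parenthesis on the right is at most
$N(\|r\|_2+C/K)+o(N)$. Since $\hbar^2aN^2=a_wN\eps$, Lemma~\ref{lem:dyson} yields
\begin{equation}
  \hbar^2X_\up\ge4\pi a_wN\eps\,\frac{\|r\|_2^4}{(\|r\|_2+C/K)^2}+o(N\eps).
\end{equation}
The same bound holds for $X_\dn$. We insert both in \eqref{eq:split} and use
\eqref{eq:sealow} with $\hbar\ll\eps$ to find
\begin{equation}
  \liminf_{N\to+\infty}\frac{E(N)-NE^\TF}{N\eps}
  \ge8\pi a_w\Big(1-\frac\mu{K^2}\Big)\frac{\|r\|_2^4}{(\|r\|_2+C/K)^2}.
\end{equation}
Letting $K\to+\infty$ proves Proposition~\ref{prop:lower}. Together,
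Propositions~\ref{prop:TF}, \ref{prop:upper} and \ref{prop:lower} prove
Theorem~\ref{thm}.

\appendix
\section{Appendix: Coherent state estimates}

Let $\phi_{q,p}(x)=\phi_\hbar(x-q)e^{ip\cdot x/\hbar}$. For a bounded function $s$
on phase space, we set
\begin{equation}
  \Op(s)=\frac N{(2\pi)^3}\iint s(q,p)\,|\phi_{q,p}\rangle\langle\phi_{q,p}|\dd q\dd p .
\end{equation}
By Plancherel's theorem, $\Op(1)=1$ and, more generally,
\begin{equation}\label{eq:op}
  \Op\big(s_1(q)+s_2(p)\big)=(s_1*\phi_\hbar^2)(x)+(s_2*\kappa_\hbar)(-i\hbar\nabla),
\end{equation}
where $\kappa_\hbar=\hbar^{-3/2}|\hat\phi(\cdot/\sqrt\hbar)|^2$ is an even
probability density with second moment $\hbar\|\nabla\phi\|_2^2$. As $\phi$ is even
and $V\in W^{2,\infty}_{\mathrm{loc}}$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
  V*\phi_\hbar^2\le V+C\hbar\quad\text{on the compact set }\{V\le\mu\}.
\end{equation}

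\begin{proof}[Proof of Lemma \ref{lem:sea}]~\\
Step 1. We define
\[
  \Omega_\theta=\big\{(q,p),\ |p|^3<6\pi^2\theta\,r(q)\big\},\qquad
  \Gamma_\theta=\Op(\mathds 1_{\Omega_\theta}).
\]
Then $0\le\Gamma_\theta\le1$. The set $\Omega_\theta$ is bounded and invariant
under $p\mapsto-p$, so the kernel of $\Gamma_\theta$ is smooth, compactly
supported and real. For fixed $q$,
\begin{equation}\label{eq:ball}
  \int\mathds 1_{\Omega_\theta}\frac{\mathrm dp}{(2\pi)^3}=\theta r(q),\qquad
  \int|p|^2\mathds 1_{\Omega_\theta}\frac{\mathrm dp}{(2\pi)^3}
  =c_\TF\big(\theta r(q)\big)^{5/3}.
\end{equation}
The first identity gives the density. Moreover,
$\langle\phi_{q,p},h\phi_{q,p}\rangle=|p|^2+\hbar\|\nabla\phi\|_2^2+(V*\phi_\hbar^2)(q)$.
With \eqref{eq:taylor} and \eqref{eq:ball}, we obtain \eqref{eq:seaup}:
\[
  2\tr(h\Gamma_\theta)\le N\mathcal E[\theta r,\theta r]+CN\hbar
  \le\theta^{5/3}NE^\TF+CN\hbar .
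\]
Step 2. Let $s(q,p)=\min(|p|^2,\mu)+\min(V(q),\mu)$. We have
\[
  \min(|\cdot|^2,\mu)*\kappa_\hbar\le\min(|\cdot|^2+C\hbar,\mu),\qquad
  \min(V,\mu)*\phi_\hbar^2\le\min(V*\phi_\hbar^2,\mu)\le V+C\hbar,
\]
where the last inequality is \eqref{eq:taylor} on $\{V\le\mu\}$ and is trivial
elsewhere. By \eqref{eq:op}, $\Op(s)\le h^\LF+C\hbar$.

Note that $\Omega_1=\{|p|^2+V(q)<\mu\}$. On this set $s=|p|^2+V$, and outside it
$s\ge\mu$. The Husimi functions
$m_\sigma(q,p)=\langle\phi_{q,p},\gamma_\sigma\phi_{q,p}\rangle$ take values in
$[0,1]$. Therefore
\begin{align*}
  \tr\big((h^\LF+C\hbar-\mu)\gamma_\sigma\big)
  &\ge\frac N{(2\pi)^3}\iint_{\Omega_1}\big(|p|^2+V-\mu\big)m_\sigma
  =\frac N2\big(E^\TF-\mu\big)+ND_\sigma,
\end{align*}
where we used \eqref{eq:ball} and set
\[
  D_\sigma=\frac1{(2\pi)^3}\iint_{\Omega_1}\big(\mu-|p|^2-V\big)(1-m_\sigma)\ge0 .
\]
Summing over $\sigma$ proves \eqref{eq:sealow}. It also shows that
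$D_\sigma\to0$ under the additional assumption. For every $\delta>0$,
\[
  \frac1N\tr\big(\Gamma_1(1-\gamma_\sigma)\big)
  =\frac1{(2\pi)^3}\iint_{\Omega_1}(1-m_\sigma)
  \le\frac{D_\sigma}\delta+\big|\{\mu-\delta<|p|^2+V<\mu\}\big| .
\]
The sets on the right have finite measure and decrease to the empty set as
$\delta\to0$, so the left side tends to $0$ as $N\to+\infty$. Finally, the two
sums in \eqref{eq:holes} are equal because
$2\tr\Gamma_1=N=\tr(\gamma_\up+\gamma_\dn)$.
\end{proof}

\end{document}
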